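# Franchetti's constant for symmetric contractions, and the compact approximation constants of Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shargorodsky and Sharia proved that $\|I-\mathbf E^{\mathcal G}\|_{L^p}\le C_p$ for conditional expectations, where $C_p$ is Franchetti's constant. They also showed that $C_p$ is the optimal constant $M(L^p)$ in the bounded compact approximation property. We prove the sharp inequality $\|I-T\|_{L^p}\le C_p\|I-T\|_{L^2}$ for every real self-adjoint $L^1$-contraction $T$. We give a geometric formula for $M(X)$ for every separable reflexive space with this approximation property. We also show that $M(H^p)$ is the norm of the backward shift on $H^p$, which answers a question of Karlovych and Shargorodsky. In particular, $M(H^1)=2/\sqrt3$.

## 1. Known results

Throughout, $1/p+1/q=1$, and $\|A\|_X$ denotes the norm of an operator $A$ on $X$. Put $C_1=2$ and, for $1<p<\infty$,
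$$
C_p=\max_{0\le t\le1}\big(t^{p-1}+(1-t)^{p-1}\big)^{1/p}\big(t^{q-1}+(1-t)^{q-1}\big)^{1/q}.
$$
Franchetti [F] proved that $f\mapsto f-\int f$ has norm $C_p$ on $L^p[0,1]$; see also Móri [Mo].

For a Banach space $X$, let $M(X)$ be the infimum of the numbers $M$ with the following property: for every finite $F\subset X$ and every $\varepsilon>0$, there is a compact $T$ with $\|I-T\|\le M$ and $\|x-Tx\|<\varepsilon$ for all $x\in F$. The space has the *bounded compact approximation property* (BCAP) if $M(X)<\infty$. The dual constant $M^*(X)$ is defined by requiring instead that $\|y-T^*y\|<\varepsilon$ on finite subsets of $X^*$. If $X$ is reflexive, then $M^*(X)=M(X^*)$.

The main results of Shargorodsky and Sharia [SS1] are
$$
\|I-\mathbf E^{\mathcal G}\|_{L^p}\le C_p,\qquad M(L^p[0,1])=C_p\qquad(1\le p<\infty). \tag{1}
$$
They extended the lower estimate behind the second statement to narrow operators in [SS2].

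Beyond conditional expectations, the upper estimates I know of come from Riesz–Thorin interpolation. Let $m$ be normalised Lebesgue measure on the circle $\mathbb T$, and suppose that
$$
K\ge0,\qquad \int K\,dm=1,\qquad \widehat K(j)\ge0\quad(j\in\mathbb Z). \tag{2}
$$
Karlovych and Shargorodsky [KS, Theorem 5.1] proved that $\mathbf Kf=K*f$ satisfies
$$
C_p\le\|I-\mathbf K\|_{L^p}\le2^{|1-2/p|}.
$$
These bounds differ for every $p\in(1,\infty)\setminus\{2\}$. The main examples are the Fejér means $\mathbf K_n$, with multiplier $(1-|j|/(n+1))_+$, and the Poisson means $\mathbf P_r$, with multiplier $r^{|j|}$.

For Hardy spaces, the known bounds [S, KS] are
$$
M(H^1)\le2,\qquad M(H^p),\,M^*(H^p)\le2^{|1-2/p|}\quad(1<p<\infty).
$$
The norm of the backward shift on $H^p$ is
$$
\beta_p=\sup\{\|f-f(0)\|_p:\ f\in H^p,\ \|f\|_p\le1\}.
$$
Open Problem 5.2 of [KS] asks for the norms of $I-\mathbf K_n$ and $I-\mathbf P_r$ on $L^p$ and $H^p$. Open Problem 5.5 asks for $M(H^p)$ and $M^*(H^p)$, and is followed by the question whether $M(H^p)=\beta_p$.

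Brevig and Seip [BS] have since proved that $\beta_1=2/\sqrt3$. Bampouras and Llinares [BL] proved that $\beta_4=\varphi^{1/4}$, where $\varphi=(1+\sqrt5)/2$. The extremal functions for general $p$ are described in [ABL].

## 2. New results

**Theorem 1.** *Let $(\Omega,\mu)$ be a $\sigma$-finite measure space. Let $T$ be a bounded self-adjoint operator on real $L^2(\mu)$ such that $\|Tf\|_1\le\|f\|_1$ for $f\in L^1\cap L^2$. Then, on real or complex $L^p(\mu)$,*
$$
\|I-T\|_{L^p}\le C_p\,\|I-T\|_{L^2}\qquad(1<p<\infty).
$$

The constant is sharp by Franchetti's theorem. The case $T=\mathbf E^{\mathcal G}$ is the inequality in (1), which the proof does not use. The operator $T$ need not be a projection or preserve positivity. By scaling, every finite weighted graph Laplacian $L$ satisfies $\|L\|_{\ell^p}\le C_p\|L\|_{\ell^2}$.

The next theorem extends the comparison beyond $L^p$ norms. Let $\mathcal M$ be the set of self-adjoint positive semidefinite operators on real $L^2[0,1]$ that preserve nonnegative functions and fix constants. These are contractions on every $L^p$.

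**Theorem 2.** *For $1\le p<\infty$ and real $f\in L^p[0,1]$,*
$$
\{Tf:T\in\mathcal M\}=\overline{\operatorname{conv}}\,\{\mathbf E^{\mathcal G}f:\ \mathcal G\text{ a finite }\sigma\text{-algebra}\},
$$
*where the closure is taken in $L^p$.*

Thus $\Phi(Tf)\le\sup_{\mathcal G}\Phi(\mathbf E^{\mathcal G}f)$ for every $T\in\mathcal M$ and every convex lower semicontinuous functional $\Phi$ on real $L^p$.

For a Banach space $X$, define
$$
w(X)=\sup\Big\{\limsup_{j}\|x_j-x\|:\ \|x_j\|\le1,\ x_j\to x\text{ weakly}\Big\}.
$$

**Theorem 3.** *If $X$ is separable, reflexive and has the BCAP, then*
$$
M(X)=M^*(X)=w(X).
$$
*If $Y$ is a closed subspace or a quotient of $X$ and has the BCAP, then $M(Y)\le M(X)$. In particular, $M(Y)\le C_p$ for every such subspace or quotient of $L^p[0,1]$, $1<p<\infty$.*

**Theorem 4.**

(a) *If $K$ satisfies (2) and $1<p<\infty$, then $\|I-\mathbf K\|_{L^p}=C_p$. In particular, this holds for all Fejér and Poisson means.*

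(b) *For $1\le p<\infty$ and $0\le r<1$,*
$$
M(H^p)=\|I-\mathbf P_r\|_{H^p}=\beta_p .
$$
*If $p>1$, then also $M^*(H^p)=\beta_p$. In particular,*
$$
M(H^1)=2/\sqrt3,\qquad M(H^4)=M^*(H^4)=\varphi^{1/4}.
$$

(c) *For every $n\ge0$, we have $\|I-\mathbf K_n\|_{H^1}=2/\sqrt3$ and $\|I-\mathbf K_n\|_{H^4}=\varphi^{1/4}$.*

(d) *For $1<p<\infty$ and $a\in C+H^\infty$, the essential norm of the Toeplitz operator $T_a$ on $H^p$ satisfies $\|T_a\|_e\le\beta_p\|a\|_\infty$. The constant is sharp.*

Part (d) improves the constant $2^{|1-2/p|}$ of [S, Theorem 4.1].

Two questions from [KS] are not settled here. We do not give a closed formula for $\beta_p$ for general $p$. For Fejér means on $H^p$ with $p\notin\{1,2,4\}$, our results give only $\beta_p\le\|I-\mathbf K_n\|_{H^p}\le C_p$.

## 3. Proof of Theorem 1

We dominate $\langle(I-T)f,g\rangle$ by $\langle(I-T)h,h\rangle$, where $h$ is a pointwise function of the pair $(f,g)$.

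For $x=(a,b)$ and $x'=(a',b')$ in $\mathbb R^2$, write
$$
D(x,x')=(a-a')(b-b').
$$
The following lemma adapts McShane's extension formula [Mc] to the Lorentzian distance $\sqrt D$.

**Lemma 5.** *Let $\Lambda\subset\mathbb R^2$, and let $\rho:\Lambda\to[0,\infty)$ satisfy*
$$
D(x,x')\le(\rho(x)+\rho(x'))^2\qquad(x,x'\in\Lambda). \tag{3}
$$
*Then there is $k:\Lambda\to\mathbb R$ such that $|k|\le\rho$ and*
$$
D(x,x')\le(k(x)-k(x'))^2\qquad(x,x'\in\Lambda). \tag{4}
$$
*If $\Lambda=-\Lambda$ and $\rho$ is even, then $k$ can be chosen odd.*

*Proof.* Order $\mathbb R^2$ coordinatewise. For $y\le x$, put $d(y,x)=\sqrt{D(y,x)}$. For nonnegative numbers, Cauchy–Schwarz gives $\sqrt{(s+s')(t+t')}\ge\sqrt{st}+\sqrt{s't'}$. Hence
$$
d(z,x)\ge d(z,y)+d(y,x)\qquad(z\le y\le x).
$$
Define
$$
k(x)=\sup\{d(z,x)-\rho(z):\ z\in\Lambda,\ z\le x\}.
$$
Taking $z=x$ gives $k(x)\ge-\rho(x)$, and (3) gives $k(x)\le\rho(x)$. If $y\le x$, restricting the supremum to $z\le y$ gives
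$$
k(x)-k(y)\ge d(y,x). \tag{5}
$$
This proves (4) for comparable points. For incomparable points, $D<0$.

In the symmetric case, the function $-k(-x)$ also satisfies (5) and is bounded in modulus by $\rho$. The same is therefore true of the odd function $(k(x)-k(-x))/2$. ∎

**Lemma 6.** *For $1<p<\infty$, condition (3) holds on $\mathbb R^2$ with*
$$
\rho(a,b)^2=C_p\Big(\frac{|a|^p}p+\frac{|b|^q}q\Big).
$$

*Proof.* For $0<t<1$, Hölder's inequality gives
$$
|a-a'|\le\Big(\frac{|a|^p}t+\frac{|a'|^p}{1-t}\Big)^{1/p}\big(t^{q-1}+(1-t)^{q-1}\big)^{1/q},
$$
$$
|b-b'|\le\Big(\frac{|b|^q}t+\frac{|b'|^q}{1-t}\Big)^{1/q}\big(t^{p-1}+(1-t)^{p-1}\big)^{1/p}.
$$
Multiplying and using $u^{1/p}v^{1/q}\le u/p+v/q$, we obtain
$$
D(x,x')\le\frac{\rho(x)^2}t+\frac{\rho(x')^2}{1-t}.
$$
The infimum of the right side over $t$ is $(\rho(x)+\rho(x'))^2$. ∎

*Proof of Theorem 1.* Let $f=\sum a_i1_{A_i}$ and $g=\sum b_i1_{A_i}$ be real simple functions, where the $A_i$ are disjoint and have finite measures $\mu_i$. Put
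$$
x_i=(a_i,b_i),\qquad t_{ij}=\langle T1_{A_i},1_{A_j}\rangle=t_{ji},\qquad s_i=\mu_i-\sum_j|t_{ij}|.
$$
Since $\|T1_{A_i}\|_1\le\mu_i$, we have $s_i\ge0$. Let $\epsilon_{ij}=1$ if $t_{ij}\ge0$, and $\epsilon_{ij}=-1$ otherwise. Expanding the right side verifies the identity
$$
\langle(I-T)f,g\rangle=\frac12\sum_{i,j}|t_{ij}|\,D(x_i,\epsilon_{ij}x_j)+\sum_is_i\,D(x_i,0). \tag{6}
$$

Take the odd function $k$ on $\mathbb R^2$ given by Lemmas 5 and 6, and put $h=\sum k(x_i)1_{A_i}$. By (4), the right side of (6) is at most
$$
\frac12\sum_{i,j}|t_{ij}|\big(k(x_i)-\epsilon_{ij}k(x_j)\big)^2+\sum_is_i\,k(x_i)^2 .
$$
By (6) applied to the pair $(h,h)$, this equals $\langle(I-T)h,h\rangle$. Since $|k|\le\rho$,
$$
\langle(I-T)f,g\rangle\le\|I-T\|_{L^2}\|h\|_2^2\le C_p\|I-T\|_{L^2}\Big(\frac{\|f\|_p^p}p+\frac{\|g\|_q^q}q\Big).
$$
Take $\|f\|_p=\|g\|_q=1$. The real case follows by duality and density.

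For complex $f$, apply the real case to $\operatorname{Re}(e^{i\theta}f)$, raise to the power $p$, and integrate over $\theta$. This gives the same bound, because $\int_0^{2\pi}|\operatorname{Re}(e^{i\theta}z)|^p\,d\theta$ is a constant multiple of $|z|^p$. ∎

## 4. Proof of Theorem 2

We first prove that for real simple $f,g$ there is a finite $\mathcal G$ such that
$$
\langle(I-T)f,g\rangle\le\langle(I-\mathbf E^{\mathcal G})f,g\rangle\qquad\text{for all }T\in\mathcal M. \tag{7}
$$

Let $(f,g)$ take the distinct values $x_1,\dots,x_n$ on sets $A_i$ of measures $\mu_i>0$ that partition $[0,1]$. Minimise $\frac12\sum\mu_i\rho_i^2$ over $(\rho_i)\in\mathbb R^n$, subject to
$$
\rho_i+\rho_j\ge\sqrt{D(x_i,x_j)}\qquad\text{whenever }D(x_i,x_j)>0.
$$
A minimiser exists. Since the constraints are affine, there are Lagrange multipliers $\pi_{ij}=\pi_{ji}\ge0$ with
$$
\mu_i\rho_i=\sum_j\pi_{ij},\qquad \pi_{ij}>0\ \Longrightarrow\ (\rho_i+\rho_j)^2=D(x_i,x_j)>0. \tag{8}
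$$
In particular, every $\rho_i$ is nonnegative, and $\pi_{ij}>0$ implies $\rho_i,\rho_j>0$.

Thus $\rho(x_i)=\rho_i$ satisfies (3) on $\Lambda=\{x_1,\dots,x_n\}$. Take $k$ from Lemma 5 and put $h=\sum k(x_i)1_{A_i}$. For $T\in\mathcal M$, identity (6) has $\epsilon_{ij}=1$ and $s_i=0$. Therefore
$$
\langle(I-T)f,g\rangle\le\langle(I-T)h,h\rangle\le\|h\|_2^2\le\sum_i\mu_i\rho_i^2 .
$$

By (8), each $A_i$ with $\rho_i>0$ can be partitioned into sets $A_{ij}$ of measure $\pi_{ij}/\rho_i$, indexed by those $j$ with $\pi_{ij}>0$. Let the atoms of $\mathcal G$ be the sets $A_{ij}\cup A_{ji}$, together with the sets $A_i$ for which $\rho_i=0$.

Atoms of the second kind contribute nothing to $\langle(I-\mathbf E^{\mathcal G})f,g\rangle$. With $u=\pi_{ij}/\rho_i$ and $v=\pi_{ij}/\rho_j$, the atom $A_{ij}\cup A_{ji}$ contributes
$$
\frac{uv}{u+v}\,D(x_i,x_j)=\pi_{ij}(\rho_i+\rho_j).
$$
By (8), the sum over $i<j$ is $\sum_i\mu_i\rho_i^2$. This proves (7).

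All the operators involved are $L^p$-contractions, and simple functions are dense in $L^p$ and $L^q$. Hence, for all $f\in L^p$, $g\in L^q$ and $T\in\mathcal M$,
$$
\langle Tf,g\rangle\ge\inf_{\mathcal G}\langle\mathbf E^{\mathcal G}f,g\rangle .
$$
By Hahn–Banach, $Tf$ lies in the closed convex hull of the functions $\mathbf E^{\mathcal G}f$.

For the reverse inclusion, note that $\mathcal M$ is convex, contains every $\mathbf E^{\mathcal G}$, and is compact in the weak operator topology of $L^2$. For $f\in L^p$ and $g\in L^q$, the function $T\mapsto\langle Tf,g\rangle$ is continuous on $\mathcal M$, being a uniform limit of such functions with $f,g$ simple. So $\{Tf:T\in\mathcal M\}$ is convex and weakly compact, hence closed. ∎

## 5. Proof of Theorem 3

**The lower bound.** Let $X$ be any Banach space. Suppose that $\|x_j\|\le1$, that $x_j\to x$ weakly, and that $T$ is compact. Then $T(x_j-x)\to0$ in norm, and
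$$
x_j-x=(I-T)x_j+T(x_j-x)-(x-Tx).
$$
Therefore
$$
\limsup_j\|x_j-x\|\le\|I-T\|+\|x-Tx\|. \tag{9}
$$
In particular, $M(X)\ge w(X)$.

**A symmetric formula for $w$.** Now let $X$ be separable and reflexive. The closed unit balls $B_X$ and $B_{X^*}$ are compact and metrisable in their weak topologies. Let $Q$ be the closure of
$$
\{(x,y,\operatorname{Re}y(x)):\ x\in B_X,\ y\in B_{X^*}\}
$$
in $B_X\times B_{X^*}\times[-1,1]$. We claim that
$$
w(X)=\sup_{(x,y,s)\in Q}\big(s-\operatorname{Re}y(x)\big). \tag{10}
$$
If $(x_j,y_j,\operatorname{Re}y_j(x_j))\to(x,y,s)$, then
$$
s-\operatorname{Re}y(x)=\lim_j\operatorname{Re}y_j(x_j-x)\le w(X).
$$
Conversely, let $x_j\to x$ weakly in $B_X$, and choose $y_j\in B_{X^*}$ with $y_j(x_j-x)=\|x_j-x\|$. Pass to a subsequence along which these norms tend to their upper limit and the triples converge. The same identity then completes the proof of (10).

Formula (10) is symmetric in $X$ and $X^*$, so $w(X)=w(X^*)$.

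**The upper bound.** We use the standard device of viewing compact operators as continuous functions on a product of weakly compact balls; cf. Kalton [K].

By the BCAP and separability, there is a bounded sequence of compact operators $T_n$ tending to $I$ in the weak operator topology. For compact $T$, the function
$$
F_T(x,y,s)=s-\operatorname{Re}y(Tx)
$$
is continuous on $Q$. It depends affinely on $T$, and $\max_QF_T=\|I-T\|$ by density.

By (10), the uniformly bounded functions $(F_{T_n}-w(X))_+$ tend to zero pointwise on $Q$. By dominated convergence, they tend to zero weakly in $C(Q)$. Given $u_1,\dots,u_l\in X$, the vectors
$$
\big((F_{T_n}-w(X))_+,\ u_1-T_nu_1,\dots,u_l-T_nu_l\big)
$$
therefore tend weakly to zero in $C(Q)\oplus_\infty X\oplus_\infty\dots\oplus_\infty X$.

By Mazur's theorem, some convex combination of these vectors has norm less than $\varepsilon$. The same convex combination $T$ of the $T_n$ is compact and satisfies
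$$
\|I-T\|\le w(X)+\varepsilon,\qquad\|u_i-Tu_i\|<\varepsilon\quad(1\le i\le l).
$$
Hence $M(X)=w(X)$. The same argument applied to $T_n^*$ gives $M^*(X)=M(X^*)=w(X^*)=w(X)$.

**Subspaces and quotients.** For a closed subspace $Z\subset X$, clearly $w(Z)\le w(X)$. Also $w(X/Z)=w(Z^\perp)\le w(X^*)=w(X)$. Together with (1), this proves the remaining assertions. ∎

## 6. Proof of Theorem 4

### Lower bounds

We use the test functions of [S, KS]. If $f$ is an analytic polynomial, then $f(z^j)\to f(0)$ weakly in $H^p$ for $1\le p<\infty$, by the Riemann–Lebesgue lemma. The map $z\mapsto z^j$ preserves $m$, and polynomials are dense in $H^p$. Thus (9) gives
$$
M(H^p)\ge\beta_p,\qquad\|I-T\|_{H^p}\ge\beta_p\quad\text{for compact }T\text{ with }T1=1. \tag{11}
$$
With trigonometric polynomials and Franchetti's theorem, the same argument gives $\|I-T\|_{L^p(\mathbb T)}\ge C_p$ for compact $T$ with $T1=1$.

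### Part (a)

The operator $\mathbf K$ is compact and fixes $1$, which gives the lower bound. It is real, self-adjoint and contractive on $L^1$. Since $0\le\widehat K\le1$, we have $\|I-\mathbf K\|_{L^2}\le1$. Theorem 1 gives the upper bound.

### Part (b)

Let $P(z,\zeta)=(1-|z|^2)/|\zeta-z|^2$ be the Poisson kernel, and let $f$ be an analytic polynomial. For $|z|<1$, choose an automorphism $\psi$ of the disc with $\psi(0)=z$. It carries $m$ to $P(z,\cdot)\,dm$. The definition of $\beta_p$, applied to $f\circ\psi$, gives
$$
\int|f(\zeta)-f(z)|^pP(z,\zeta)\,dm(\zeta)\le\beta_p^p\int|f(\zeta)|^pP(z,\zeta)\,dm(\zeta). \tag{12}
$$

As in Rota's dilation argument [R], we write $\mathbf P_r$ as a square. Put $t=\sqrt r$. For $\zeta,\eta\in\mathbb T$, the kernel $P(t\eta,\zeta)=P(t\zeta,\eta)$ is a probability density in each variable. Poisson's formula for $z\mapsto f(tz)$ gives
$$
f(\zeta)-f(r\zeta)=\int\big(f(\zeta)-f(t\eta)\big)P(t\eta,\zeta)\,dm(\eta).
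$$
By Jensen's inequality, Fubini's theorem and (12) with $z=t\eta$,
$$
\begin{aligned}
\|f-\mathbf P_rf\|_p^p&\le\iint|f(\zeta)-f(t\eta)|^pP(t\eta,\zeta)\,dm(\zeta)\,dm(\eta)\\
&\le\beta_p^p\iint|f(\zeta)|^pP(t\eta,\zeta)\,dm(\zeta)\,dm(\eta)=\beta_p^p\|f\|_p^p .
\end{aligned}
$$
So $\|I-\mathbf P_r\|_{H^p}\le\beta_p$. The operators $\mathbf P_r$ are compact and tend strongly to $I$ as $r\to1$, so $M(H^p)\le\beta_p$. Both bounds are equalities by (11).

For $p>1$, Theorem 3 gives $M^*(H^p)=M(H^p)$. The explicit values follow from $\beta_1=2/\sqrt3$ [BS] and $\beta_4=\varphi^{1/4}$ [BL].

### Part (c)

The lower bounds follow from (11), [BS] and [BL]. For the upper bounds we prove a bilinear extension of the inequality of [BS] and a matrix extension of the inequality of [BL].

**The case $p=1$.** Factor $f\in H^1$ as $f=FG$, with $F,G\in H^2$ and $\|F\|_2\|G\|_2=\|f\|_1$. Let $S_j$ denote the Taylor partial sum of degree $j$. For integers $u,v\ge0$, exactly $(n+1-u-v)_+$ indices $j$ satisfy $u\le j\le n-v$. Hence
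$$
\mathbf K_n(FG)=\frac1{n+1}\sum_{j=0}^n(S_jF)(S_{n-j}G).
$$
Fix $j$ and put $F_0=S_jF$, $G_0=S_{n-j}G$, $F_1=F-F_0$ and $G_1=G-G_0$. Then
$$
FG-F_0G_0=\frac2{\sqrt3}\Big[\big(F_0+\tfrac12F_1\big)\tfrac{\sqrt3}2G_1+\tfrac{\sqrt3}2F_1\big(G_0+\tfrac12G_1\big)\Big].
$$
By orthogonality, $\|F_0+\frac12F_1\|_2^2+\frac34\|F_1\|_2^2=\|F\|_2^2$, and likewise for $G$. Cauchy–Schwarz gives $\|FG-F_0G_0\|_1\le\frac2{\sqrt3}\|f\|_1$. Averaging over $j$ proves the bound.

**The case $p=4$.** Put $N=n+1$. For $\xi\in\mathbb C$, define the $N\times N$ matrix $U(\xi)$ by
$$
U(\xi)e_j=e_{j+1}\quad(j<N),\qquad U(\xi)e_N=\xi e_1 .
$$
For $\xi\in\mathbb T$ these are the familiar unitary rank-one perturbations of the truncated shift $J=U(0)$. For matrix functions on $\mathbb T$, put $\tau(X)=N^{-1}\int\operatorname{tr}X(\xi)\,dm(\xi)$.

For $l\ge0$, the matrix $U(\xi)^l$ is a polynomial in $\xi$, so its mean over $\mathbb T$ is $J^l$. It follows that, for $j\ge0$ and $l\in\mathbb Z$,
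$$
\tau(U^l)=\delta_{l0},\qquad\tau(J^jU^{-l})=\delta_{jl}\,(1-j/N)_+ . \tag{13}
$$
The first identity implies $\tau(h(U))=\int h\,dm$ for every $h\in C(\mathbb T)$.

Let $f$ be an analytic polynomial, and put $b=f(J)$ and $y=f(U)-b$. By (13), every trigonometric polynomial $g$ satisfies
$$
\int(f-\mathbf K_nf)\,\bar g\,dm=\tau\big(y\,g(U)^*\big).
$$
Since $\tau(|g(U)|^{4/3})=\|g\|_{4/3}^{4/3}$, Hölder's inequality for the trace $\tau$ gives
$$
\|f-\mathbf K_nf\|_4^4\le A:=\tau\big((y^*y)^2\big).
$$

For real $\lambda$ and $c$, consider the Hermitian matrix functions
$$
V=y^*y+\lambda(b^*y+y^*b)+c\,b^*b,\qquad W=yy^*+\lambda(yb^*+by^*)+c\,bb^* .
$$
The matrix $b$ is constant, and $y$ is a polynomial in $\xi$ that vanishes at $0$. So $\tau$ annihilates every product containing $y$ but not $y^*$, or $y^*$ but not $y$. Expanding, we obtain
$$
0\le R(\lambda,c):=\tfrac12\tau(V^2+W^2)=A+4\lambda Z+(\lambda^2+c)S+c^2B,
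$$
where
$$
Z=\operatorname{Re}\tau(y^*yb^*y),\qquad S=\tau(bb^*yy^*+b^*by^*y),\qquad B=\tau\big((b^*b)^2\big).
$$
For $\lambda=c=1$ we have $V=W=|f|^2(U)$, so $R(1,1)=\|f\|_4^4$. Using $\varphi^4-\varphi=2\varphi^2$ and $\varphi^2-1=\varphi$, we get
$$
0\le R(\varphi^2,-\varphi)=A+\varphi^2(4Z+2S+B)=\varphi^2\|f\|_4^4-\varphi A .
$$
Hence $A\le\varphi\|f\|_4^4$, as required.

### Part (d)

Write $T_af=\Pi(af)$, where $\Pi$ is the Riesz projection. Functions $a=\bar z^nh$ with $h\in H^\infty$ are dense in $C+H^\infty$, and $\|T_a\|\le\|\Pi\|\,\|a\|_\infty$. It therefore suffices to treat such $a$.

The linear map $f\mapsto af-T_af$ vanishes on $z^nH^p$. So, for some constant $c_a$,
$$
\|T_af\|_p\le\|a\|_\infty\|f\|_p+c_a\sum_{j<n}|\widehat f(j)| .
$$
Applying this to $f-\mathbf P_rf$ and using (b), we get
$$
\|T_a-T_a\mathbf P_r\|_{H^p}\le\beta_p\|a\|_\infty+c_a\,n(1-r^n).
$$
The operator $T_a\mathbf P_r$ is compact, so letting $r\to1$ proves the estimate. Equality holds for $a=\bar z$, because $\|T_{\bar z}\|_e=\|T_{\bar z}\|=\beta_p$ by [S, Theorem 5.1]. ∎
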